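\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\interior}{\operatorname{int}}

\begin{document}

\title[Hadamard non-differentiability sets]{Hadamard non-differentiability sets of G\^ateaux differentiable mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
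Let $X$, $Y$ be Banach spaces and let $f:X\to Y$ be an everywhere G\^ateaux differentiable mapping with the Baire property. Zaj\'\i\v{c}ek proved that, for separable $X$, the set $N(f)$ where $f$ is not Hadamard differentiable is nowhere dense and $\sigma$-directionally porous. We prove this for every Banach space $X$. For separable $X$ we give a complete geometric characterization of the sets $N(f)$. They generate a $\sigma$-ideal strictly smaller than that of $\sigma$-directionally porous sets; for instance, $N(f)$ is of the first category in every Lipschitz hypersurface. On the other hand, $N(f)$ can have full Hausdorff dimension in $\R^d$, $d\ge2$, and it can be non-Borel if $\dim X=\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A G\^ateaux derivative of a mapping between Banach spaces is a Hadamard derivative if the difference quotients converge to it uniformly on compact sets of directions. In $\R^d$ this is the same as being a Fr\'echet derivative. The G\^ateaux and Hadamard derivatives agree for locally Lipschitz mappings but not in general, and we ask on which sets they can differ. For a mapping $f:G\to Y$, where $G$ is an open subset of $X$, let $N(f)$ be the set of points at which $f$ is G\^ateaux differentiable but not Hadamard differentiable.

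Suppose that $f$ is everywhere G\^ateaux differentiable and has the Baire property. The latter assumption is automatic in $\R^d$ and cannot be omitted in infinite dimensions (see \cite{Shk} and \cite[Remark 3.11]{Z1}). Results of Shkarin \cite{Shk} imply that $N(f)$ is nowhere dense. The strongest earlier result known to us is due to Zaj\'\i\v{c}ek \cite[Theorem 3.9]{Z1}: if $X$ is separable, then $N(f)$ is also $\sigma$-directionally porous. The sequel \cite{Z2} derives Hadamard differentiability from the existence of one-sided Hadamard derivatives in sufficiently many directions. It again works with separable spaces and $\sigma$-directionally porous exceptional sets.

We improve the theorem of \cite{Z1} in two ways. First, we show (Theorem \ref{nonsep}) that it holds in \emph{every} Banach space. Second, for separable $X$ we determine \emph{exactly} which sets occur (Theorem \ref{main}). A set $E\subset G$ equals $N(f)$ for some $f$ as above if and only if there are open sets $U_1,U_2,\dots$ such that
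\begin{itemize}
\item for all $x\in G$ and $w\in X$, the segment from $x$ to $x+2^{-k}w$ meets $U_k$ for only finitely many $k$, and
\item $E$ consists of those $x\in G$ for which there is a compact set $K$ such that $x+2^{-k}K$ meets $U_k$ for infinitely many $k$.
\end{itemize}
In $\R^d$ the second condition reads $E=\{x\in G:\ \liminf_k 2^k\dist(x,U_k)<\infty\}$. Thus every exceptional set is produced by the mechanism of the textbook example, a family of bumps which every line misses.

The sufficiency of the condition is easy. The main step in the proof of its necessity is Proposition \ref{local}. There the sets $U_k$ have to be recovered from $f$ without knowing from which point $x$ they will be viewed.

The characterization is easy to apply. It shows (Theorem \ref{surf}) that $N(f)$ is of the first category in each Lipschitz hypersurface and, in the plane, in the square of the ternary Cantor set. So directional porosity does not give the optimal $\sigma$-ideal in any nonzero separable space. If $f$ is moreover pointwise Lipschitz on $\R^d$, then $N(f)$ meets each Lipschitz hypersurface in a set of zero surface measure. In the opposite direction (Proposition \ref{examples}), $N(f)$ can be a compact subset of $\R^d$ of Hausdorff dimension $d$, and in infinite dimensions it can be any analytic subset of a line.

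The closest model for Theorem \ref{main} is the description, by Banakh and Maslyuchenko \cite{BM}, of the discontinuity sets of functions continuous on all lines; see \cite{Z3} for its history and applications. Their condition also asks for open sets avoided by segments. It involves no rates, and it does not address our problem, which arises already for continuous functions. We do not know whether Theorem \ref{main} extends to nonseparable spaces (see Remark \ref{open}).

\section{Preliminaries}

Throughout, $X\ne\{0\}$ and $Y$ are real Banach spaces and $G\subset X$ is a nonempty open set. A \emph{ball} is an open ball $B(x,r)$ with $r>0$. We write $[a,b]$ for the segment joining $a,b\in X$, and we put $\dist(x,\emptyset)=\infty$.

A mapping $f:G\to Y$ has the \emph{Baire property} if the preimages of Borel sets have it. It is \emph{linearly continuous} if its restriction to $G\cap L$ is continuous for each line $L$. Everywhere G\^ateaux differentiable mappings are linearly continuous. The G\^ateaux derivative, a bounded linear operator, is denoted by $f'(x)$. The mapping $f$ is \emph{Lipschitz at $x$} if $\|f(y)-f(x)\|=O(\|y-x\|)$ as $y\to x$, and \emph{pointwise Lipschitz} if this holds at all $x\in G$. By $N_0(f)$ we denote the set of points at which $f$ is G\^ateaux differentiable but not Lipschitz.

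An \emph{approach with limit $w\in X$} is a sequence $(t_n,w_n)$ such that $t_n>0$, $t_n\to0$ and $w_n\to w$. If $f'(x)$ exists, we call the approach \emph{regular} (for $f$ at $x$) when
$$ f(x+t_nw_n)=f(x)+t_nf'(x)w+o(t_n),$$
and \emph{irregular} otherwise. We freely discard finitely many terms of an approach. If $(t_n,w_n)$ is regular and $\lambda>0$, then $(t_n/\lambda,\lambda w_n)$ is regular. By the definition of $f'(x)$,
\begin{equation}\label{line}
\text{an approach is regular if all $w_n$ lie on one line through $0$.}
\end{equation}
The following facts are standard (see \cite[Lemmas 2.1 and 2.3]{Z1}). If $f'(x)$ exists, then
\begin{equation}\label{had}
\begin{aligned}
x\in N(f)&\iff\text{some approach is irregular at $x$},\\
x\in N_0(f)&\iff\text{some approach with limit $0$ is irregular at $x$}.
\end{aligned}
\end{equation}

\begin{definition}
A set $A\subset X$ is \emph{directionally porous at $x$} if there are $v\neq0$, $p>0$ and positive $t_n\to0$ with $A\cap B(x+t_nv,pt_n)=\emptyset$ for all $n$. A subset $A$ of a metric space $(H,\rho)$ is \emph{porous in $H$ at $x$} if there are $p>0$ and $z_n\in H\setminus\{x\}$ with $z_n\to x$ and $A\cap B(z_n,p\rho(z_n,x))=\emptyset$. A set is (directionally) porous if it is so at each of its points. Countable unions of such sets are called \emph{$\sigma$-(directionally) porous}.
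\end{definition}

A \emph{Lipschitz hypersurface} is a set $\{z+\vf(z)v:\ z\in Z\}$, where $Z$ is a closed hyperplane through $0$, $v\notin Z$, and $\vf:Z\to\R$ is Lipschitz.

\begin{definition}\label{thin}
Let $\U=(U_k)_{k\in\N}$ be a sequence of open subsets of $G$. A set $K\subset X$ \emph{hits $\U$ from $x$} if $(x+2^{-k}K)\cap U_k\ne\emptyset$ for infinitely many $k$. The sequence $\U$ is \emph{$\ell$-thin} if no segment $[0,w]$, $w\in X$, hits $\U$ from any point of $G$. We put
\begin{align*}
E(\U)&:=\{x\in G:\ \text{some compact set hits $\U$ from $x$}\},\\
E_0(\U)&:=\{x\in G:\ \liminf_{k\to\infty}2^k\dist(x,U_k)=0\}.
\end{align*}
\end{definition}

A \emph{$\U$-approach at $x$} is an approach $(2^{-k_n},w_n)$ with $k_1<k_2<\cdots$ and $x+2^{-k_n}w_n\in U_{k_n}$. For $x\in G$ we clearly have
\begin{equation}\label{uappr}
\begin{aligned}
x\in E(\U)&\iff\text{there is a $\U$-approach at $x$},\\
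x\in E_0(\U)&\iff\text{there is a $\U$-approach at $x$ with limit $0$}.
\end{aligned}
\end{equation}

An indexed family of sets is \emph{$\sigma$-disjoint} if it splits into countably many disjoint subfamilies. By Stone's theorem \cite[4.4.1]{En}, each open cover of a metric space has a $\sigma$-disjoint open refinement.

Each separable Banach space has an equivalent norm which is G\^ateaux differentiable away from $0$ \cite[Theorem II.3.1]{DGZ}. Composing it with a smooth function, we see that for separable $X$ there is a Lipschitz, everywhere G\^ateaux differentiable function
\begin{equation}\label{bump}
b:X\to[0,1]\quad\text{with $b(0)=1$ and $b=0$ outside $B(0,1)$.}
\end{equation}

The next lemma is a variant of the conical quasi-continuity of \cite[Theorem 1.3]{BM} and of the argument in \cite[Lemma 3.6]{Z1}. The last step of its proof is \cite[Lemma 2.4]{Shk}.

\begin{lemma}\label{cone}
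Let $f:G\to Y$ be linearly continuous with the Baire property. Let $x\in G$, $\ep>0$, and let $O\subset X$ be nonempty and open.
\begin{enumerate}
\item[(i)] There are a ball $V\subset O$ and $\tau>0$ such that $\|f(x+tu)-f(x)\|\le\ep$ for $u\in V$, $0<t<\tau$. In particular, each neighbourhood of $x$ contains a ball on which $\|f-f(x)\|\le\ep$.
\item[(ii)] If $f'(x)$ exists, there are a ball $V\subset O$ and $\tau>0$ such that
$\|f(x+tu)-f(x)-tf'(x)u\|\le\ep t$ for $u\in V$, $0<t<\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $O$ is bounded. In case (i), let $C_t\subset Y$ be the closed ball with center $f(x)$ and radius $\ep$. In case (ii), fix $u_0\in O$ and shrink $O$ so that $\|f'(x)(u-u_0)\|<\ep/2$ on $O$. Let then $C_t$ be the closed ball with center $f(x)+tf'(x)u_0$ and radius $\ep t/2$. In both cases it suffices to find $V$ and $\tau$ with $f(x+tV)\subset C_t$ for $0<t<\tau$.

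Consider only those $m\in\N$ for which $x+tO\subset G$ whenever $0<t<1/m$. The increasing sets
$$S_m:=\{u\in O:\ f(x+tu)\in C_t\ \text{for}\ 0<t<1/m\}$$
cover $O$, so some $S_m$ is of the second category. By the Banach category theorem there is a ball $V\subset O$ such that $S_m$ is of the second category in each nonempty open subset of $V$. Fix $0<t<1/m$. The set $M:=\{u\in V:\ f(x+tu)\in C_t\}$ has the Baire property and contains $S_m\cap V$, so it is residual in $V$.

Let $B(u,r)\subset V$. The sets $\{a\in B(0,r):\ u+a/n\in M\}$, $n\in\N$, are residual in $B(0,r)$ and therefore have a common point $a$. Linear continuity gives $f(x+tu)=\lim_n f(x+t(u+a/n))\in C_t$.
\end{proof}

\section{Results}

Given $f:G\to Y$, a ball $V\subset B(0,1)$ and $m\in\N$, let $F(V,m)$ be the set of all $x$ such that $B(x,1/m)\subset G$ and
$$\|f(x+tu)-f(x)\|\le mt\quad\text{whenever } u\in V \text{ and } 0<t<1/m.$$
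The proof of the following lemma adapts the ideas of \cite[Propositions 3.1 and 3.2]{Z1}.

\begin{lemma}\label{porous}
If $f$ is linearly continuous, then $F:=F(V,m)$ is closed in $X$ and is directionally porous at each point of $F\cap N(f)$.
\end{lemma}

\begin{proof}
Let $x_n\in F$ and $x_n\to x$. Clearly $B(x,1/m)\subset G$. Let $u\in V$ and $0<s<t<1/m$. For large $n$ we have $x+tu\in x_n+tV$ and $x+su\in x_n+sV$. Hence $\|f(x+tu)-f(x+su)\|\le m(t+s)$. Letting $s\to0$ we obtain $x\in F$.

Now let $V=B(v,\delta)$ and $x\in F\cap N(f)$. Choose an irregular approach $(t_n,w_n)$ with limit $w$. Since $(t_n,w)$ is regular, after passing to a subsequence there is $\theta>0$ with
\begin{equation}\label{jump}
\|f(x+t_nw_n)-f(x+t_nw)\|>2m\theta t_n\quad\text{for all } n.
\end{equation}
We may assume that $\|w_n-w\|<\theta\delta/2$ and $\theta t_n<1/m$. If $z$ is in the ball $B(x+t_n(w-\theta v),\theta\delta t_n/2)$, then both $x+t_nw_n$ and $x+t_nw$ belong to $z+\theta t_nV$. By \eqref{jump}, $z\notin F$. So all these balls miss $F$. Finally, $w-\theta v\ne0$ because $x\in F$.
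\end{proof}

If $X$ is separable, countably many sets $F(V,m)$ cover all points of G\^ateaux differentiability, by Lemma \ref{cone}(ii). The next proposition replaces this fact in general spaces, where the ball $V$ must be allowed to vary from place to place.

\begin{proposition}\label{cover}
Let $f:G\to Y$ be linearly continuous with the Baire property. Then there are a $\sigma$-disjoint family $(W_\alpha)$ of open subsets of $G$ and sets $F_\alpha$ of the form $F(V,m)$ such that each point of G\^ateaux differentiability of $f$ lies in some $W_\alpha\cap F_\alpha$.
\end{proposition}

\begin{proof}
Put $G_m:=\{x\in G:\ \dist(x,X\setminus G)>1/m\}$. We first show that each $x\in G_m\setminus F(V,m)$ has an open neighbourhood $W'\subset G_m$ for which there is a ball $V'$ of radius less than $1/m$, with $\overline{V'}\subset V$, such that
\begin{equation}\label{bad}
\begin{gathered}
\text{for all $z\in W'$ and $u\in V'$ there is $0<t<1/m$}\\
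\text{with $\|f(z+tu)-f(z)\|>mt$.}
\end{gathered}
\end{equation}
Choose $u_0\in V$, $0<t<1/m$ and $\ep>0$ with $\|f(x+tu_0)-f(x)\|>mt+3\ep$. By Lemma \ref{cone}(i) at the point $x+tu_0$, there is a ball $O\subset V$ such that $\|f-f(x+tu_0)\|\le\ep$ on $x+tO$. By the same lemma at $x$, there are a ball $B(u_1,2r)\subset O$ and $0<s<\min(t,\ep/m)$ such that $\|f-f(x)\|\le\ep$ on $x+sB(u_1,2r)$. We may take $r<1/m$. Put $V':=B(u_1,r)$ and $W':=B(x,sr)\cap G_m$. For $z\in W'$ and $u\in V'$ we have $z+tu\in x+tO$ and $z+su\in x+sB(u_1,2r)$. Therefore
$$\|f(z+tu)-f(z+su)\|>mt+\ep>mt+ms,$$
and the inequality in \eqref{bad} holds for $t$ or for $s$.

Next we define indexed families $\Pp_m$ of pairs $(W,V)$, where $W\subset G_m$ is open, $V\subset B(0,1)$ is a ball, and the first coordinates form a $\sigma$-disjoint family. Let $\Pp_1$ consist of $(G_1,B(0,1))$. Suppose that $\Pp_m$ is defined and $(W,V)\in\Pp_m$. By the preceding paragraph and Stone's theorem, the open set $W\setminus F(V,m)$ is the union of a $\sigma$-disjoint family of open sets $W'$, each equipped with a ball $V'$ as above. Call these pairs $(W',V')$ the successors of $(W,V)$. Let $\Pp_{m+1}$ consist of $(G_{m+1},B(0,1))$ and of the successors of all members of $\Pp_m$. Since $W'\subset W$, the first coordinates again form a $\sigma$-disjoint family.

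The sets $W$ and $F(V,m)$, where $m\in\N$ and $(W,V)\in\Pp_m$, have the required property. Indeed, suppose that $x\in G$ lies in none of the intersections $W\cap F(V,m)$, and choose $m_0$ with $x\in G_{m_0}$. Starting from $(G_{m_0},B(0,1))$, we find pairs $(W_m,V_m)\in\Pp_m$, $m\ge m_0$, with $x\in W_m$, each a successor of the previous one. As $X$ is complete, the balls $V_m$ have a common point $u$. By \eqref{bad}, $\limsup_{t\to0+}\|f(x+tu)-f(x)\|/t=\infty$. So $f'(x)$ does not exist.
\end{proof}

We can now remove separability from \cite[Proposition 3.8 and Theorem 3.9]{Z1}.

\begin{theorem}\label{nonsep}
Let $X$, $Y$ be arbitrary Banach spaces, $G\subset X$ an open set, and $f:G\to Y$ a linearly continuous mapping with the Baire property. Then $N(f)$ is $\sigma$-directionally porous.

If $f$ is everywhere G\^ateaux differentiable, then moreover each nonempty $G_\delta$ set $H\subset G$ has a nonempty relatively open subset $P$ which is directionally porous at each point of $P\cap N(f)$. In particular, $N(f)$ is nowhere dense.
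\end{theorem}

\begin{proof}
Take $W_\alpha$, $F_\alpha$ from Proposition \ref{cover}. Split the indices into countably many classes $I_j$ so that the sets $W_\alpha$, $\alpha\in I_j$, are disjoint. Put $Q_j:=\bigcup_{\alpha\in I_j}(W_\alpha\cap F_\alpha)$. Inside the open set $W_\alpha$, $\alpha\in I_j$, the set $Q_j$ coincides with $F_\alpha$. By Lemma \ref{porous}, $Q_j$ is directionally porous at each point of $Q_j\cap N(f)$. Since the sets $Q_j$ cover $N(f)$, the first assertion follows.

If $f$ is everywhere G\^ateaux differentiable, the sets $Q_j$ cover $G$. By the Baire theorem, some $Q_j\cap H$ is dense in a nonempty relatively open set $P\subset H$. Shrinking $P$, we may assume that $P\subset W_\alpha$ for some $\alpha\in I_j$. Since $F_\alpha$ is closed, $P\subset F_\alpha$, and Lemma \ref{porous} applies. If $H$ is open, then $P$ is open and so $P\cap N(f)=\emptyset$.
\end{proof}

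We turn to the characterization. Suppose that $f'(x)$ exists. We call a sequence $\U$ of open subsets of $G$ \emph{adapted to $f$ at $x$} if
\begin{enumerate}
\item[(A1)] each $\U$-approach at $x$ is irregular, and
\item[(A2)] if there is an irregular approach at $x$ with limit $w$, then there is a $\U$-approach at $x$ with limit $\lambda w$ for some $\lambda>0$.
\end{enumerate}

\begin{proposition}\label{local}
Let $X$ be separable, and let $f:G\to Y$ be everywhere G\^ateaux differentiable with the Baire property. For each nonempty set $F=F(V,m)$ there is a sequence $\U$ which is adapted to $f$ at every point of $F$.
\end{proposition}

\begin{proof}
Write $V=B(v,\delta)$, and put $\theta:=1/(4m)$ and $c:=\theta\delta/2$. If $x\in F$, then $\|f'(x)u\|\le m$ for $u\in V$. Hence $\|f'(x)\|\le2m/\delta$, and so
\begin{equation}\label{small}
\|f'(x)(\theta v)\|\le1/4\quad\text{and}\quad\|f'(x)u\|\le1/4\ \text{ for } u\in B(0,c).
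\end{equation}

\emph{Step 1: the values of $f$ on $F$.} Let $x\in F$ and let $(t_n,w_n)$ be any approach with limit $w$. We claim that if $z_n\in F$ and $\|z_n-(x+t_nw_n)\|<ct_n$, then
\begin{equation}\label{onF}
\|f(z_n)-f(x)-t_nf'(x)w\|\le t_n/2+o(t_n).
\end{equation}
Put $p_n:=x+t_n(w+\theta v)$. For large $n$ we have $\|x+t_nw-z_n\|<\theta\delta t_n$, that is, $p_n\in z_n+\theta t_nV$. Thus $\|f(p_n)-f(z_n)\|\le m\theta t_n=t_n/4$. Since $f(p_n)=f(x)+t_nf'(x)(w+\theta v)+o(t_n)$, \eqref{onF} follows from \eqref{small}.

\emph{Step 2: the definition of $\U$.} By separability there are balls $V_j\subset B(0,c)$, $j\in\N$, such that each nonempty open subset of $B(0,c)$ contains $V_j$ for infinitely many $j$. For $t>0$ and $j\ge1$ put
\begin{align*}
A_0(t)&:=\{y\in G:\ \|f(y)-f(z)\|>t\ \text{for some}\ z\in F\cap B(y,ct)\},\\
A_j(t)&:=\{y\in G:\ y+tV_j\subset G,\ \|f(y)-f(y+tu)\|>t\ \text{for all}\ u\in V_j\}.
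\end{align*}
Define
$$U_k:=\interior A_0(2^{-k})\ \cup\ \bigcup_{j\ge1}\{y\in\interior A_j(2^{j-k}):\ \dist(y,F)>j2^{-k}\}.$$
The restriction on $\dist(y,F)$ ensures that only finitely many $j$ matter along any one approach at a point of $F$. Fix $x\in F$ for the rest of the proof.

\emph{Step 3: proof of} (A1). We first show that if $(t_n,w_n)$ is regular and $j\ge0$ is fixed, then
\begin{equation}\label{pass}
y_n:=x+t_nw_n\notin A_j(t_n)\quad\text{for all large } n.
\end{equation}
Let $w$ be the limit of the approach. If $z_n\in F\cap B(y_n,ct_n)$ along a subsequence, then \eqref{onF} and regularity give $\|f(y_n)-f(z_n)\|\le t_n/2+o(t_n)$. This proves \eqref{pass} for $j=0$. For $j\ge1$, let $u$ be the center of $V_j$. Then $u_n:=u+w-w_n\in V_j$ for large $n$, and $y_n+t_nu_n=x+t_n(w+u)$. Hence
$$f(y_n+t_nu_n)-f(y_n)=t_nf'(x)u+o(t_n),$$
and \eqref{pass} follows from \eqref{small}.

Now suppose that $(2^{-k_n},w_n)$ is a regular $\U$-approach at $x$. Then $y_n:=x+2^{-k_n}w_n$ belongs to $A_{j_n}(2^{j_n-k_n})$, where either $j_n=0$ or $j_n<2^{k_n}\dist(y_n,F)\le\|w_n\|$. So we may assume that $j_n=j$ is constant. This contradicts \eqref{pass} for the regular approach $(2^{j-k_n},2^{-j}w_n)$.

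\emph{Step 4: proof of} (A2). Let $(t_n,w_n)$ be an irregular approach with limit $w$, and put $y_n:=x+t_nw_n$. We may assume that $\|f(y_n)-f(x)-t_nf'(x)w\|\ge\eta t_n$ for some $\eta>0$. Choose $\lambda_n\in[4/\eta,8/\eta)$ so that $t_n/\lambda_n$ is an integer power of $2$. Pass to a subsequence along which $\lambda_n$ converges, and replace the approach by $(t_n/\lambda_n,\lambda_nw_n)$. This multiplies the limit by a positive number and leaves the points $y_n$ unchanged. So we may assume that $t_n=2^{-k_n}$, where $k_1<k_2<\cdots$, and that
$$\|f(y_n)-f(x)-t_nf'(x)w\|>3t_n.$$
By Lemma \ref{cone}(i) at $y_n$, there are balls $B_n\subset G\cap B(y_n,t_n/n)$ such that
\begin{equation}\label{far}
\|f(y)-f(x)-t_nf'(x)w\|>2t_n\quad\text{for all } y\in B_n.
\end{equation}
It suffices to find $j\ge0$ with $B_n\subset U_{k_n+j}$ for infinitely many $n$. Indeed, points chosen from these balls then give a $\U$-approach with limit $2^jw$.

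Suppose first that $\liminf_n\dist(y_n,F)/t_n=0$. Along a subsequence, choose $z_n\in F$ with $\|y_n-z_n\|=o(t_n)$. For large $n$ and all $y\in B_n$ we have $\|y-z_n\|<ct_n$. Moreover, $\|f(y)-f(z_n)\|>t_n$ by \eqref{onF} and \eqref{far}. Thus $B_n\subset A_0(t_n)$, and so $B_n\subset U_{k_n}$.

In the remaining case there is $\gamma>0$ such that $\dist(y,F)\ge\gamma t_n$ for all large $n$ and all $y\in B_n$. Apply Lemma \ref{cone}(ii) with $O=B(w,c)$ and $\ep=1/4$, and use \eqref{small}. We obtain a ball $B(u_0,2r)\subset B(w,c)$ and $\tau>0$ such that
\begin{equation}\label{near}
\|f(x+tu)-f(x)-tf'(x)w\|\le t/2\quad\text{for } u\in B(u_0,2r),\ 0<t<\tau.
\end{equation}
Choose $j\ge1$ with $V_j\subset B(u_0-w,r)$ and $j2^{-j}<\gamma$. For large $n$ and all $y\in B_n$ we have $y\in x+t_nB(w,r)$, and therefore $y+t_nV_j\subset x+t_nB(u_0,2r)$. By \eqref{far} and \eqref{near},
$$B_n\subset A_j(t_n)=A_j(2^{j-(k_n+j)}).$$
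Also $\dist(y,F)\ge\gamma2^{-k_n}>j2^{-(k_n+j)}$ on $B_n$. Hence $B_n\subset U_{k_n+j}$.
\end{proof}

\begin{proposition}\label{constr}
Let $X$ be separable and let $\U$ be an $\ell$-thin sequence in $G$. Then there is a continuous, everywhere G\^ateaux differentiable $f:G\to\R$ with $N(f)=E(\U)$ and $N_0(f)=E_0(\U)$.
\end{proposition}

\begin{proof}
Let $D_k$ be a maximal subset of $U_k$ whose points have mutual distances at least $4^{-k}$. For $y\in D_k$ choose $0<r_{k,y}\le4^{-k}/3$ with $B(y,r_{k,y})\subset U_k$. With $b$ from \eqref{bump}, put
$$f_k(z):=2^{-k}\sum_{y\in D_k}b\Bigl(\frac{z-y}{r_{k,y}}\Bigr),\qquad f:=\sum_{k=1}^\infty f_k.$$
Locally, at most one summand of $f_k$ is nonzero. So $f_k$ is locally Lipschitz and G\^ateaux differentiable, and hence Hadamard differentiable. Further, $0\le f_k\le2^{-k}$, $f_k=2^{-k}$ on $D_k$, and $f_k=0$ outside $U_k$. In particular, $f$ is continuous.

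Fix $x\in G$. Taking $w=0$ in Definition \ref{thin}, we find $m$ such that $x\notin U_k$ for $k\ge m$. For these $k$ we have $f_k(x)=0$, and $f_k'(x)=0$ since $f_k\ge0$. It suffices to examine $g:=\sum_{k\ge m}f_k$ at $x$. Note that $g\ge0=g(x)$.

Suppose that $(t_n,w_n)$ is an approach, $y_n:=x+t_nw_n$, and $g(y_n)\ge\eta t_n$ for some $\eta>0$ and all $n$. Let $p\ge m$. Since $f_k(y_n)=o(t_n)$ for each $k\ge m$, we have $\sum_{k\ge p}f_k(y_n)\ge\eta t_n/2$ for large $n$. If $k$ is the least index $k\ge p$ with $f_k(y_n)>0$, then $y_n\in U_k$ and $2^{1-k}\ge\eta t_n/2$. Use this for larger and larger $p$. After passing to a subsequence, we obtain $k_1<k_2<\cdots$ such that the numbers $\theta_n:=2^{k_n}t_n\in(0,4/\eta]$ converge and
\begin{equation}\label{found}
(2^{-k_n},\theta_nw_n)\ \text{is a $\U$-approach at $x$.}
\end{equation}

If $w_n=w$ were constant, the segment $[0,4w/\eta]$ would hit $\U$ from $x$. Therefore $g(x+tw)=o(t)$ as $t\to0+$ for each $w$, which means that $g'(x)=0$. Now \eqref{had}, \eqref{uappr} and \eqref{found} show that $x\in N(g)$ implies $x\in E(\U)$, and that $x\in N_0(g)$ implies $x\in E_0(\U)$.

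Conversely, let $(2^{-k_n},w_n)$ be a $\U$-approach at $x$. By the maximality of $D_{k_n}$ there are $w_n^*$ with $\|w_n^*-w_n\|<2^{-k_n}$ and $x+2^{-k_n}w_n^*\in D_{k_n}$. Then $g(x+2^{-k_n}w_n^*)\ge2^{-k_n}$ for large $n$. So $(2^{-k_n},w_n^*)$ is an irregular approach with the same limit. This gives both converse implications.
\end{proof}

Our main result describes the sets $N(f)$ and $N_0(f)$ simultaneously.

\begin{theorem}\label{main}
Let $X$ be a separable Banach space, $Y\neq\{0\}$ a Banach space, $G\subset X$ an open set, and $E_0\subset E\subset G$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $E=N(f)$ and $E_0=N_0(f)$ for some everywhere G\^ateaux differentiable $f:G\to Y$ with the Baire property.
\item[(ii)] $E=N(f)$ and $E_0=N_0(f)$ for some continuous, everywhere G\^ateaux differentiable $f:G\to\R$.
\item[(iii)] $E=E(\U)$ and $E_0=E_0(\U)$ for some $\ell$-thin sequence $\U$ in $G$.
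\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{constr} gives (iii)$\Rightarrow$(ii), and multiplication by a nonzero vector of $Y$ gives (ii)$\Rightarrow$(i).

Assume (i). By Lemma \ref{cone}(ii), $G$ is the union of the sets $F(V,m)$, where $m\in\N$ and $V\subset B(0,1)$ runs through the balls of a countable base. List the nonempty ones as $F_1,F_2,\dots$; they are closed by Lemma \ref{porous}. Let $\U^i=(U^i_k)$ be the sequence which Proposition \ref{local} gives for $F_i$. Put $H_i:=\bigcup_{j<i}F_j$ and
$$U_k:=\bigcup_i\{y\in U^i_k:\ \dist(y,F_i)<k2^{-k}<\dist(y,H_i)\}.$$

Let $x\in G$, let $i$ be the least index with $x\in F_i$, and let $K\subset X$ be bounded. For all large $k$, each $y\in x+2^{-k}K$ satisfies $\dist(y,F_i)<k2^{-k}<\dist(y,H_i)$. The first inequality excludes $y$ from the terms of the union with index greater than $i$. The second excludes it from those with smaller index. Thus
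$$U_k\cap(x+2^{-k}K)=U_k^i\cap(x+2^{-k}K)\quad\text{for all large } k.$$
It follows that $\U:=(U_k)$ is adapted to $f$ at every point of $G$.

If a segment $[0,w]$ hit $\U$ from $x$, there would be a $\U$-approach at $x$ with all $w_n\in[0,w]$. This is impossible by \eqref{line} and (A1), so $\U$ is $\ell$-thin. Finally, (A1), (A2), \eqref{had} and \eqref{uappr} give $N(f)=E(\U)$ and $N_0(f)=E_0(\U)$.
\end{proof}

In $\R^d$, bounded sets are relatively compact and everywhere G\^ateaux differentiable mappings have the Baire property (see the paragraph preceding \cite[Theorem 3.12]{Z1}). So we obtain the exact form of that theorem.

\begin{corollary}
Let $G\subset\R^d$ be open and $Y\ne\{0\}$. A set $E$ is the set of Fr\'echet non-differentiability points of some everywhere G\^ateaux differentiable $f:G\to Y$ if and only if
$$E=\{x\in G:\ \liminf_{k\to\infty}2^k\dist(x,U_k)<\infty\}$$
for some $\ell$-thin sequence $(U_k)$ in $G$.
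\end{corollary}

We now derive restrictions on $N(f)$ which do not follow from porosity. The next lemma is in the spirit of Slobodnik's conditions on projections of discontinuity sets (see \cite{Z3}).

\begin{lemma}\label{block}
Let $\U$ be $\ell$-thin, $H\subset X$, and let $D\subset X$ be countable. Suppose that for each $x\in H$ and $R>0$ there is a finite $D_0\subset D$ such that
$$B(x,Rt)\subset H+t\bigcup_{w\in D_0}[0,w]\quad\text{for all small } t>0.$$
Then $E(\U)\cap H$ is of the first category in $H$.
\end{lemma}

\begin{proof}
The sets
$$Z(w,m):=\{z\in H:\ (z+2^{-k}[0,w])\cap U_k=\emptyset\ \text{for all}\ k\ge m\}$$
are closed in $H$, and for fixed $w$ they cover $H\cap G$. Their boundaries in $H$ are nowhere dense in $H$. Let $x\in H\cap G$ lie in none of these boundaries with $w\in D$, $m\in\N$. Given $R>0$, take the corresponding $D_0$. Some neighbourhood of $x$ in $H$ is contained in $\bigcap_{w\in D_0}Z(w,m)$ for some $m$. For large $k$, each $y\in B(x,R2^{-k})$ lies on a segment $z+2^{-k}[0,w]$ with $w\in D_0$ and $z\in H$. Since $\|z-x\|=O(2^{-k})$, the point $z$ is in that neighbourhood, and so $y\notin U_k$. Hence $x\notin E(\U)$.
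\end{proof}

\begin{theorem}\label{surf}
Let $X$ be separable, let $f:G\to Y$ be everywhere G\^ateaux differentiable with the Baire property, and let $H\subset X$ be a Lipschitz hypersurface.
\begin{enumerate}
\item[(i)] $N(f)\cap H$ is of the first category in $H$.
\item[(ii)] $(N(f)\setminus N_0(f))\cap H$ is $\sigma$-porous in $H$. In particular, if $X=\R^d$ and $f$ is pointwise Lipschitz, then $N(f)\cap H$ has zero $(d-1)$-dimensional Hausdorff measure.
\item[(iii)] If $X=\R^2$ and $C$ is the ternary Cantor set, then $N(f)\cap(C\times C)$ is of the first category in $C\times C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\U$ from Theorem \ref{main}. Write $H=\{z+\vf(z)v:\ z\in Z\}$ and put $\psi(z+sv):=s-\vf(z)$. Then $\psi$ is Lipschitz on $X$ with some constant $L$. Moreover, $H=\psi^{-1}(0)$ and $\psi(y+sv)=\psi(y)+s$.

(i) If $x\in H$ and $y\in B(x,Rt)$, then $y-\psi(y)v\in H$ and $|\psi(y)|\le LRt$. So Lemma \ref{block} applies with $D=\{\pm nv:\ n\in\N\}$.

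(ii) Let $x\in H\cap E(\U)\setminus E_0(\U)$. Choose $p\in\N$ such that $\dist(x,U_k)\ge2^{-k}/p$ for all $k\ge p$, and $\dist(x,U_k)<p2^{-k}$ for infinitely many $k$. Put $\Lambda:=L(p+1)+1$. The sets
$$\{w\in X:\ (x+2^{-k}[-w,w])\cap U_k=\emptyset\ \text{for all}\ k\ge m\},\quad m\ge p,$$
are closed and cover $X$. So one of them contains a ball $V=B(w_0,\delta)\subset B(\Lambda v,1)$ from a fixed countable base. It suffices to show that the set $A$ of all points $x$ with given $p$, $m$, $V$ is porous in $H$.

Let $x\in A$, $k\ge m$ and $y\in U_k\cap B(x,p2^{-k})$. Then $A$ misses $B(y,2^{-k}/p)$ and all the sets $y+2^{-k}\theta V$, $|\theta|\le1$. Put $\theta_0:=(2p(\|w_0\|+1))^{-1}$ and $c:=\min(1/(2p),\delta\theta_0)$. Considering the cases $|\theta|\le\theta_0$ and $|\theta|>\theta_0$ separately, we see that
$$A\cap B(y+2^{-k}\theta w_0,c2^{-k})=\emptyset\quad\text{whenever } |\theta|\le1.$$
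Further, $\psi(y+2^{-k}w_0)\ge2^{-k}(\Lambda-L-Lp)>0$, and similarly $\psi(y-2^{-k}w_0)<0$. So one of these balls has its center in $H$, at distance at most $(p+\|w_0\|)2^{-k}$ from $x$. This happens for infinitely many $k$, which proves porosity. The last assertion follows from the Lebesgue density theorem, since $H$ is bi-Lipschitz equivalent to $\R^{d-1}$.

(iii) Let $x\in C\times C$ and $y\in B(x,Rt)$, with $t$ small. Take a square $Q\ni x$ of the usual construction of $C\times C$ whose side $s$ satisfies $2Rt\le s<6Rt$. Use coordinates centered at the center of $Q$. Then $|y_1|,|y_2|\le s$, so $|y_1+y_2|\le s$ or $|y_1-y_2|\le s$. Recall that $C+C=[0,2]$ and $C=1-C$. Hence both $z_1+z_2$ and $z_1-z_2$ take all values in $[-s,s]$ as $z$ runs through $Q\cap(C\times C)$. So there is $z\in Q\cap(C\times C)$ with $y-z=\beta(1,\pm1)$, where $|\beta|\le3s/2<9Rt$. Now Lemma \ref{block} applies with $D=\{(\pm n,\pm n):\ n\in\N\}$.
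\end{proof}

\begin{remark}
A closed hyperplane in $X$, and the set $C\times C$ in $\R^2$, are closed, nowhere dense and directionally porous. By Theorem \ref{surf}, neither can be covered by countably many sets $N(f)$ with $f$ as in that theorem. So the $\sigma$-ideal generated by these sets is strictly smaller than the $\sigma$-ideal of $\sigma$-directionally porous sets.
\end{remark}

The sets $N(f)$ can nevertheless be large. Part (i) below shows that pointwise Lipschitz continuity cannot be dropped from the last assertion of Theorem \ref{surf}(ii).

\begin{proposition}\label{examples}
Each of the following sets equals $N(f)$ for some continuous, everywhere G\^ateaux differentiable $f:X\to\R$:
\begin{enumerate}
\item[(i)] $S\times\{0\}\subset\R^2$, for any nonempty compact nowhere dense $S\subset\R$;
\item[(ii)] a certain compact set $K\subset\R^d$ of Hausdorff dimension $d$, for any $d\ge2$ (here $f$ can be taken pointwise Lipschitz);
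\item[(iii)] any analytic subset of a line in an infinite-dimensional separable $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Proposition \ref{constr} with $G=X$. In each case $\ell$-thinness follows from one observation. Let $x\in X$ and let $\xi_1$, $\xi_2$ be linear functionals. Suppose that, for each $R>0$, the \emph{slope} $\xi_2(y-x)/\xi_1(y-x)$ is defined and nonzero on $U_k\cap B(x,R2^{-k})$ for large $k$, and tends to $0$ uniformly on these sets. Then no segment hits $\U$ from $x$, because the slope is constant along a segment issuing from $x$.

(i) Choose finite sets $S_k\subset\R\setminus S$ whose Hausdorff distance from $S$ is at most $2^{-k}$. Put $\delta_k:=\dist(S_k,S)>0$ and
$$U_k:=\bigcup_{a\in S_k}B\bigl((a,\delta_k/k),\ \delta_k/(2k)\bigr).$$
If $x\notin S\times\{0\}$, then $\liminf_k\dist(x,U_k)>0$. If $x\in S\times\{0\}$, then $\dist(x,U_k)\le2^{1-k}$, and $0<|y_2/(y_1-x_1)|\le4/k$ for $y\in U_k$. So $\U$ is $\ell$-thin and $E(\U)=S\times\{0\}$.

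(ii) Put $l_j:=\lfloor\sqrt j\rfloor$ and $I:=\N\cap\bigcup_{j\ge1}(j^2-l_j,\,j^2+l_j]$. Let $K$ be the compact set of points of $[0,1]^d$ whose coordinates have binary expansions with digit $0$ at all places in $I$. The set $I$ has density zero. Hence the natural product measure on $K$ gives mass at most $2^{-di+o(i)}$ to each cube of side $2^{-i}$. By the mass distribution principle, $K$ has dimension $d$.

Let $Q_j\subset K$ be the finite set obtained by replacing all digits after the place $j^2-l_j$ by zeros. Distinct points of $Q_j$ are at least $2^{l_j-j^2}$ apart, and each $x\in K$ is within $\sqrt d\,2^{-l_j-j^2}$ of $Q_j$. For $k=j^2$ put
$$U_k:=\bigcup_{q\in Q_j}B\bigl(q+2^{-k}(e_1+e_2/l_j),\ 2^{-k-l_j}\bigr),$$
and put $U_k:=\emptyset$ for other $k$. If $x\notin K$, then $\liminf_k\dist(x,U_k)>0$. Let $x\in K$ and $R\ge2$. For large $k=j^2$, exactly one of the above balls meets $B(x,R2^{-k})$, and its points have the form
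$$x+2^{-k}\bigl(e_1+e_2/l_j+O(2^{-l_j})\bigr).$$
So $\U$ is $\ell$-thin, $E(\U)=K$ and $E_0(\U)=\emptyset$.

(iii) We may assume that $X=\R\oplus\R^2\oplus Z$ and that the given set is $A\times\{0\}$, where $A=\vf(\N^\N)$ for a continuous $\vf:\N^\N\to\R$. (The empty set is trivial.) Choose unit vectors $z_j\in Z$ with mutual distances at least $1/2$. For each nonempty finite sequence $s$ of natural numbers put
$$A_s:=\{\vf(\sigma):\ \sigma\text{ extends }s\},\qquad p_s:=\sum_{i\le|s|}8^{-i}z_{s_i}.$$
If $s$ and $s'$ first differ at the place $i$ (possibly because one of them has ended), then $\|p_s-p_{s'}\|\ge8^{-i}(\frac12-\frac27)$. Hence, for distinct $s^1,s^2,\dots$, the sequence $(p_{s^n})$ converges if and only if $(s^n)$ converges coordinatewise to some $\sigma\in\N^\N$.

Let $s\mapsto k(s)\in\N$ be injective. For $k=k(s)$, let $U_k$ be the set of all $(a,y)\in\R\oplus(\R^2\oplus Z)$ such that
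$$\dist(a,A_s)<2^{-k}\quad\text{and}\quad\|y-2^{-k}(1,1/k,p_s)\|<4^{-k}.$$
Put $U_k:=\emptyset$ for other $k$. A bounded set can hit $\U$ only from points $(a,0)$. For these points, the slope formed from the two coordinates of $\R^2$ is asymptotic to $1/k$. So $\U$ is $\ell$-thin.

A $\U$-approach at $(a,0)$ yields distinct $s^n$ such that $(p_{s^n})$ converges and $\dist(a,A_{s^n})\to0$. Then $s^n\to\sigma$ for some $\sigma$, and $a=\vf(\sigma)\in A$ by continuity. Conversely, let $a=\vf(\sigma)$ and let $s^n$ be the initial segments of $\sigma$. Then the closure of $\{(0,1,1/k(s^n),p_{s^n}):\ n\in\N\}$ is compact and hits $\U$ from $(a,0)$. Thus $E(\U)=A\times\{0\}$.
\end{proof}

\begin{remark}
For separable $X$ the set $E(\U)$ is always analytic. Indeed, it is the projection of the $G_\delta$ set of pairs $(x,w)$ for which there is a $\U$-approach at $x$ with limit $w$. By Theorem \ref{main} and Proposition \ref{examples}(iii), this is the exact descriptive bound for $N(f)$ in infinite-dimensional separable spaces. In contrast, the set of points of Fr\'echet differentiability of any mapping is $F_{\sigma\delta}$ \cite{Z0}.
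\end{remark}

\begin{remark}\label{open}
The proof of Proposition \ref{constr} works in each Banach space which has a function as in \eqref{bump}. The proof of Proposition \ref{local}, however, depends on the countability of the family $(V_j)$. We do not know whether the implication (i)$\Rightarrow$(iii) of Theorem \ref{main} holds for nonseparable $X$.
\end{remark}

\end{document}
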